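\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\ww}{\mathfrak w}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\Oo}{\mathcal O}
\newcommand{\DD}{\mathbf D}
\newcommand{\sr}{\mathsf s}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Quantum toroidal $\gl_1$ and the affine Yangian]
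{Weight modules and completions of the quantum toroidal algebra
and the affine Yangian of $\gl_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsymbaliuk constructed a homomorphism $\Upsilon$ from the quantum toroidal
algebra of $\gl_1$ to the completed affine Yangian of $\gl_1$, for formal
parameters. We prove that $\Upsilon$ becomes an isomorphism after an explicit
completion, and we establish a counterpart for complex parameters. Up to a
choice of sign, the two algebras have isomorphic categories of weight modules,
and isomorphic categories $\Oo$, whenever their parameters satisfy the same
integer relations. All other toroidal parameters, including roots of unity, are
matched in the same way with Yangians attached to $\CC^3/\mu_m$. The results on
modules hold for all shifts.
\end{abstract}

\maketitle

\section*{Introduction}

This paper compares the quantum toroidal algebra $\ddot U_{q_1,q_2,q_3}(\gl_1)$
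with the affine Yangian $\ddot Y_{h_1,h_2,h_3}(\gl_1)$. Its starting point is
the main theorem of Tsymbaliuk~\cite[Theorem 6.2]{T}. That theorem gives a
homomorphism $\Upsilon$ from the first algebra to a completion of the second,
when the $h_i$ are formal variables and $q_i=e^{h_i}$. We strengthen it in two
directions.

The first concerns complex parameters. Call a module a \emph{weight module} if
the commutative subalgebra generated by the $\psi$'s acts locally finitely.
Let $h_i\ne0$ and $q_i\ne1$, and suppose that
\begin{equation}\tag{$*$}\label{star}
 ah_1+bh_2=0\iff q_1^aq_2^b=1\qquad\text{for all }a,b\in\ZZ.
\end{equation}
We prove that the weight modules of $\ddot Y_{h_1,h_2,h_3}(\gl_1)$ and the
type 1 weight modules of $\ddot U_{q_1,q_2,q_3}(\gl_1)$ form isomorphic
categories (``type 1'' only fixes a sign). The isomorphism keeps the underlying
vector spaces, matches $q$-characters, and restricts to the categories $\Oo$.
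Resonant parameters are allowed, and $q_i$ need not be $e^{h_i}$. In fact, each
category depends only on the lattice of relations among the parameters.
A triple $(h_1,h_2,h_3)$ satisfying~\eqref{star} exists exactly when the group
generated by the $q_i$ is torsion free. If its torsion is $\mu_m$, we prove the
same result with a Yangian attached to $\CC^3/\mu_m$. Thus every triple with
$q_i\neq 1$ is covered.

The second concerns formal parameters. We define a filtration of the toroidal
algebra for which $\Upsilon$ extends to an isomorphism of completions, and for
which the associated graded algebra is the affine Yangian. This should be
compared with~\cite[Remark 6.2]{T}, according to which $\Upsilon$ induces no
isomorphism of completions; see Remark~\ref{adic}.

The closest earlier results are the following.

\noindent
- Gautam and Toledano Laredo proved the formal isomorphism for semisimple Lie
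algebras~\cite{GTL1}; for the associated graded statement see also~\cite{GM}.
In~\cite{GTL2} they treated $q=e^{\pi\sqrt{-1}\hbar}$ with
$\hbar\notin\mathbb Q$, for symmetrizable Kac--Moody algebras and integrable
modules in $\Oo$. The idea of multiplying currents by Cartan-valued functions
is theirs, as is the use of Gamma functions. Their argument for the Serre
relations does not apply to $\gl_1$, see~\cite[Remark 6.3]{T}.

\noindent
- Bershtein and Tsymbaliuk~\cite{BT} extended $\Upsilon$ to
$\mathfrak{sl}_n$ and to formal neighborhoods of $(\omega,1,\omega^{-1})$,
with $\omega$ a root of unity. They obtain homomorphisms in one direction, and
check the Serre relations through faithful representations or through the
shuffle realization.

\noindent
- Negu\c t and Wang~\cite{NW} matched $q$-characters of simple modules for
quantum loop algebras related by a covering of quivers. For Cherednik algebras
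and truncated shifted Yangians, weight modules are known to be governed by a
graph built from the parameters~\cite{W,KWWY}.

What allows us to treat all parameters is Proposition~\ref{cubic}. It
characterizes the Serre relations in a way that survives completion and change
of coordinates. As a result we need no PBW theorem, shuffle realization or
faithful representation. Tensor structures are not considered here.

The sections are arranged in the following way.

$\bullet$ Section 1 gives a uniform definition of the modules under study.

$\bullet$ Section 2 describes weight modules by local data.

$\bullet$ Section 3 shows how the relations change when currents are twisted.

$\bullet$ Section 4 contains the isomorphism of categories,
Theorem~\ref{main}, and its consequences.

$\bullet$ Section 5 contains the isomorphism of completions,
Theorem~\ref{formal}.

$\bullet$ The Appendix contains the computation behind Proposition~\ref{cubic}.


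\section{Basic definitions}

Here we present the toroidal and Yangian relations in a common form.

\subsection{Spectral groups}
Let $G$ be either $\CC^*$ or $\CC\times\mu_m$, where $\mu_m$ is the group of
$m$th roots of unity and $m\ge1$. We write $G$ additively in both cases and
denote its ring of regular functions by $\CC[G]$. Near each point we use the
formal coordinate $\ve$ given by $z_0e^{\ve}$, respectively
$(u_0+\ve,\alpha)$. We set $\partial=d/d\ve$ and $dx=d\ve$. Define
$\langle\ ,\ \rangle\in\CC[G^2]$ and a character $\chi$ of $G$ by
\[
 \langle z,w\rangle=z-w,\quad \chi(z)=z;\qquad
 \langle(u,\alpha),(v,\beta)\rangle=
 \begin{cases}\alpha(u-v),&\alpha=\beta,\\ \alpha-\beta,&\alpha\ne\beta,\end{cases}
 \quad\chi(u,\alpha)=\alpha .
\]
The function $\langle x,y\rangle$ is antisymmetric, its divisor is the
diagonal, and $\langle x+l,y+l\rangle=\chi(l)\langle x,y\rangle$.

Let $T=\{t\in G^3\mid t_1+t_2+t_3=0\}$. For $t\in T$ and a function $\eta$, put
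\[
 \zeta(x,y)=\prod_{i=1}^3\langle x,y+t_i\rangle,\qquad
 (\nabla\eta)(y)=\prod_{i=1}^3\frac{\eta(y-t_i)}{\eta(y+t_i)} .
\]
Since $\chi(t_1)\chi(t_2)\chi(t_3)=1$, we have
\begin{equation}\label{phi}
 \varphi(x,y):=-\zeta(y,x)/\zeta(x,y)=\nabla_y\langle x,y\rangle .
\end{equation}

\subsection{Quadratic and cubic relations}
In this subsection $t$ is a variable. Let $R_n=\CC[T\times G^n]$ and
$S_n=R_n^{\Sn_n}$, where $\Sn_n$ permutes $x_1,\dots,x_n$, and write
$\zeta_{ab}=\zeta(x_a,x_b)$. For $i\neq j$ let $I_{ij}\subset R_3$ be the ideal
generated by $\langle x_1,x_2+t_i\rangle$ and $\langle x_2,x_3+t_j\rangle$.
Then $\ww=S_3\cap\bigcap_{i\ne j}I_{ij}$ is the ideal of symmetric functions
satisfying the wheel conditions. Define
\[
 N_2=\zeta_{12}S_2,\qquad
 Q=\zeta_{12}R_3^{(12)}+\zeta_{23}R_3^{(23)},\qquad
 N_3=\{F\in R_3\mid \ww F\subset Q\},
\]
where the superscripts denote invariants of a transposition. Thus $N_n$ is an
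$S_n$-submodule of $R_n$. The next result is proved in Appendix~\ref{app}.

\begin{prop}\label{cubic}
If $G=\CC$ or $G=\CC^*$, then $N_3=Q+S_3\,\sr$, where respectively
\[
 \sr=u_1-2u_2+u_3,\qquad
 \sr=\frac{z_2}{z_1}+\frac{z_2}{z_3}-\frac{z_1}{z_2}-\frac{z_3}{z_2}.
\]
\end{prop}

\begin{rem}
That Serre relations are governed by wheels is a known principle,
see~\cite{N}. We need it in this precise form, over the whole parameter
space $T$.
\end{rem}

\subsection{Modules}
Fix $t\in T$ with all $t_i\ne0$. Let $N_n(t)\subset\CC[G^n]$ be the image of
$N_n$ under evaluation at $t$. The curve $G$ has \emph{punctures} $\epsilon$.
For $\CC^*$ these are $\infty$ and $0$, labeled $+$ and $-$. For
$\CC\times\mu_m$ there is one puncture $u=\infty$ for each $\alpha\in\mu_m$.

\begin{defn}
A \emph{$(G,t)$-module} is a vector space
$V=\bigoplus_{d\in\ZZ^{\pi_0(G)}}V^d$ with linear maps
$e,f\colon\CC[G]\to\End V$ and, on each $V^d$, series with coefficients in
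$\End V^d$ of the form
\begin{align*}
 &\psi^+(z)=z^d(1+O(z^{-1})),\qquad \psi^-(z)\in(\End V^d)[[z]]^\times
   &&(G=\CC^*),\\
 &\psi^\alpha(u)=(\alpha u)^{d_\alpha}\prod_{\beta\ne\alpha}(\alpha-\beta)^{d_\beta}
   \cdot(1+O(u^{-1})) &&(G=\CC\times\mu_m).
\end{align*}
Their coefficients are called \emph{Cartan operators}. They must commute with
each other, and for $a,b\in\CC[G]$ we require
\begin{gather}
 \psi^\epsilon(x)e(a)=e\big(a\,\varphi(x,\cdot)\big)\psi^\epsilon(x),\qquad
 \psi^\epsilon(x)f(a)=f\big(a\,\varphi(x,\cdot)^{-1}\big)\psi^\epsilon(x),\tag{A1}\\
 [e(a),f(b)]=-\sum_\epsilon\Res_\epsilon\,ab\,\psi^\epsilon\,dx,\tag{A2}\\
 e^{(n)}(N_n(t))=f^{(n)}(N_n(t))=0\qquad(n=2,3).\tag{A3}
\end{gather}
In (A1), $\varphi^{\pm1}$ is expanded in $x$ at $\epsilon$. In (A3),
\[
 e^{(n)}(a_1\otimes\dots\otimes a_n)=e(a_1)\cdots e(a_n),\qquad
 f^{(n)}(a_1\otimes\dots\otimes a_n)=f(a_n)\cdots f(a_1).
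\]
\end{defn}

The sum of the components of $d$ is called the \emph{shift}. If $G$ is
connected, then $\varphi(\infty,y)=1$, and the leading terms of (A1) show that
$e$ and $f$ preserve each $V^d$. For $d=0$ we recover the algebras of~\cite{T}.

\medskip\noindent
$\bullet$ \emph{The affine Yangian.}
Let $G=\CC$, $t=(h_1,h_2,h_3)$ and $\sigma_3=h_1h_2h_3$. Write
\[
 e(u^j)=e_j,\qquad f(u^j)=\sigma_3f_j,\qquad
 \psi(u)=1+\sigma_3\sum_{j\ge0}\psi_ju^{-j-1}.
\]
Then (A1) and (A2) are the relations (Y3)--(Y5$'$) of~\cite{T},
see~\cite[Proposition 1.5]{T}. The case $n=2$ of (A3) is (Y1), (Y2), and it
implies that $e^{(3)}$ and $f^{(3)}$ vanish on the image of $Q$. By
Proposition~\ref{cubic}, what remains of (A3) is the Serre relation
$\Sym_{\Sn_3}[e_{i_1},[e_{i_2},e_{i_3+1}]]=0$ and its analogue for $f$. So
modules of shift $0$ are exactly the $\ddot Y_{h_1,h_2,h_3}(\gl_1)$-modules.

\medskip\noindent
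$\bullet$ \emph{The quantum toroidal algebra.}
Let $G=\CC^*$, $t=(q_1,q_2,q_3)$ and $\beta_1=\prod_i(1-q_i)$. The relations
(T0)--(T6) of~\cite{T} make sense whenever $q_i\ne1$, and we allow roots of
unity. Denote the generators used there by $E_j,F_j,\Psi^\pm(z)$, and the
central constant term of $\Psi^\pm(z)$ by $C^{\pm1}$. Write
\[
 e(z^j)=E_j,\qquad f(z^j)=\beta_1C^{-1}F_j,\qquad \psi^\pm=C^{-1}\Psi^\pm .
\]
Then (A1) and (A2) are (T3)--(T5). By Proposition~\ref{cubic}, (A3) consists of
(T1), (T2) and the Serre relations
$\Sym_{\Sn_3}[E_{i_1},[E_{i_2+1},E_{i_3-1}]]=0$ for $E$ and likewise for $F$.
So a $\ddot U_{q_1,q_2,q_3}(\gl_1)$-module is a module of shift $0$ together
with an automorphism $C$ such that $C^{-2}=\psi^-(0)$.

\medskip
Other values of $d$ give the shifted versions of these algebras. For
$G=\CC\times\mu_m$ we speak of modules over the \emph{Yangian of
$\CC^3/\mu_m$}. In that case $e$ and $f$ split into $m$ currents each, indexed
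by the vertices of a McKay quiver with arrows $\alpha\to\alpha\chi(t_i)$. This
is a version of the quiver Yangians of~\cite{LY}; we use only the definition
given above.

\subsection{Weight modules and categories $\Oo$}

\begin{defn}
A \emph{weight module} is a $(G,t)$-module in which every vector lies in a
finite-dimensional graded subspace $M$ such that

(i) $M$ is stable under the Cartan operators;

(ii) $e(J)M=f(J)M=0$ for an ideal $J\subset\CC[G]$ of finite codimension.

\noindent
We call such subspaces \emph{good}. The category of weight modules is denoted
by $\C(G,t)$.
\end{defn}

A finite sum of good subspaces is good. For the two algebras of~\cite{T}, this
definition agrees with the one in the Introduction:

\begin{lem}\label{auto}
If $G$ is connected, then \emph{(i)} for all vectors implies \emph{(ii)}.
\end{lem}

\begin{proof}
For $G=\CC$ we have
$\log\varphi(u,v)=2\sigma_3u^{-3}+6\sigma_3vu^{-4}+\cdots$. Taking logarithms
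in (A1), we find a polynomial $P$ in the Cartan operators with
$[P,e(a)]=e(ua)$ and $[P,f(a)]=-f(ua)$. For $G=\CC^*$, the two expansions of
$\log\varphi(z,w)$ begin with $\mp\beta_1(w/z)^{\pm1}$, which gives such
operators for multiplication by $z^{\pm1}$.

Hence $J=\{a\mid e(a)M=f(a)M=0\}$ is an ideal. Moreover, if $M'$ is a
finite-dimensional Cartan-stable subspace containing $e(1)M+f(1)M$, then all
$e(a)$ and $f(a)$ map $M$ into $M'$. So $J$ has finite codimension.
\end{proof}

Following~\cite[Section 4.6]{T}, the category $\Oo$ consists of weight modules
with an additional $\ZZ$-grading, in which $e$, $\psi$, $f$ have degrees
$-1,0,1$. The graded pieces must be finite-dimensional, and the degrees in the
submodule generated by any homogeneous vector must be bounded above. By
Lemma~\ref{auto}, for connected $G$ any module with such a grading is a weight
module.

Finally, fix $\Sigma\subset\CC^*$ with $\CC^*=\Sigma\sqcup(-\Sigma)$. A weight
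module over $\ddot U_{q_1,q_2,q_3}(\gl_1)$ is \emph{of type 1} if the
eigenvalues of $C$ lie in $\Sigma$. A locally finite automorphism has a unique
square root with eigenvalues in $\Sigma$. So the type 1 weight modules are
exactly the objects of $\C(\CC^*,q)$ of shift $0$. Any weight module is the
direct sum of a type 1 module and a twist of one by the automorphism
$(E,F,\Psi^\pm)\mapsto(E,-F,-\Psi^\pm)$.


\section{Local description of weight modules}

Here we restate the relations so that they involve only formal neighborhoods
of points of $G$.

\subsection{Operator divisors}
Let $\Lambda\subset G$ be the subgroup generated by $t_1,t_2,t_3$, and let
$\Pi\subset G$ be a nonempty union of cosets of $\Lambda$. For $Z\subset G^n$
put $\F(Z)=\prod_{x\in Z}\CC[[\ve_1,\dots,\ve_n]]$, the ring of functions on
the formal neighborhoods of the points of $Z$. A \emph{finite jet} of such a
function is its truncation to a finite order at finitely many points. Every
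finite jet is the jet of a regular function.

An \emph{operator divisor} $\DD$ on a vector space $V$, supported on $\Pi$,
consists of the following data:

\noindent
$\circ$ a decomposition $V=\bigoplus_DV_D$ indexed by divisors
$D=\sum_y D(y)[y]$ with finite support in $\Pi$;

\noindent
$\circ$ commuting locally nilpotent operators $p_{y,k}$ ($y\in\Pi$, $k\ge1$)
preserving each $V_D$, such that every vector is killed by all but finitely
many of them.

For an invertible $\eta\in\F(\Pi)$, define an operator $\eta[\DD]$ by
\[
 \eta[\DD]\big|_{V_D}=\prod_y\eta(y)^{D(y)}\cdot
 \exp\Big(\sum_{y,k}p_{y,k}\,(\partial^k\log\eta)(y)\Big).
\]
These operators commute, and $(\eta_1\eta_2)[\DD]=\eta_1[\DD]\eta_2[\DD]$. On a
given vector, $\eta[\DD]$ is a Laurent polynomial in finitely many Taylor
coefficients of $\eta$. We may therefore allow $\eta$ to have coefficients in
any commutative $\CC$-algebra.

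\begin{lem}\label{divisor}
A weight module carries a unique operator divisor $\DD$, supported on $G$, such
that every $\psi^\epsilon$ is the expansion at $\epsilon$ of
\begin{equation}\label{psi}
 \psi(x):=\langle x,\cdot\,\rangle[\DD].
\end{equation}
The space $V^d$ is the sum of the $V_D$ for which $D$ has multidegree $d$.
\end{lem}

\begin{proof}
Let $M\subset V^d$ be good. Choose an ideal $(P)$ of finite codimension such
that $e((P))$ kills $M$ and $f(1)M$. By (A2),
$\sum_\epsilon\Res_\epsilon aP\psi^\epsilon dx=0$ on $M$ for all $a\in\CC[G]$.
For $G=\CC^*$ this says $P\psi^+=P\psi^-$. For $G=\CC\times\mu_m$ it says that
each $P\psi^\alpha$ is a polynomial. So the $\psi^\epsilon|_M$ are expansions
of one rational function $\psi$ on $G$.

After splitting $M$ into generalized eigenspaces, the Cartan operators generate
a local algebra with nilpotent maximal ideal $\mathfrak m$. Let $D$ be the
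divisor of $\psi$ modulo $\mathfrak m$. The normalization at the punctures
forces $D$ to have multidegree $d$, and gives
\[
 \psi(x)=\prod_y\langle x,y\rangle^{D(y)}\exp n(x).
\]
Here $n$ is a rational function with values in $\mathfrak m$ that vanishes at
infinity on each component, and is regular at $0$ if $G=\CC^*$. By partial
fractions, the functions $\partial_y^k\log\langle x,y\rangle$ ($y\in G$,
$k\ge1$) form a basis of the scalar rational functions with these properties.
The coefficients of $n$ in this basis are the $p_{y,k}$. They are unique, so
they agree for different $M$.
\end{proof}

Thus the $V_D$ are the generalized eigenspaces of the Cartan operators. When
they are finite-dimensional, $\sum_D\dim V_D\cdot[D]$ is the $q$-character
of $V$.

\subsection{Local relations}
Let $\C_\Pi(G,t)$ be the full subcategory of weight modules for which $\DD$ is
supported on $\Pi$ and the ideals $J$ can be chosen with all zeros in $\Pi$. In
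particular $\C_G(G,t)=\C(G,t)$. Let $\wh N_n\subset\F(\Pi^n)$ consist of the
functions whose restriction to each $\Sn_n$-orbit $\xi$ lies in the
$\F(\xi)^{\Sn_n}$-span of $N_n(t)$.

\begin{prop}\label{local}
An object of $\C_\Pi(G,t)$ is the same as a vector space $V$ with an operator
divisor $\DD$ supported on $\Pi$ and linear maps $e,f\colon\F(\Pi)\to\End V$,
subject to the following conditions. For each $v$, the vectors $e(a)v$ and
$f(a)v$ depend only on a fixed finite jet of $a$. For all $a,b\in\F(\Pi)$ and
$\eta\in\F(\Pi)^\times$, with $\psi$ given by~\eqref{psi},
\begin{gather}
 \eta[\DD]\,e(a)=e(a\nabla\eta)\,\eta[\DD],\qquad
 \eta[\DD]\,f(a)=f(a/\nabla\eta)\,\eta[\DD],\tag{L1}\\
 [e(a),f(b)]=\sum_{y\in\Pi}\Res_y\,ab\,\psi\,dx,\tag{L2}\\
 e^{(n)}(\wh N_n)=f^{(n)}(\wh N_n)=0\qquad(n=2,3).\tag{L3}
\end{gather}
The morphisms are the linear maps compatible with $\DD$, $e$ and $f$.
\end{prop}

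\begin{proof}
Condition (ii) says precisely that $e$ and $f$ extend to $\F(\Pi)$ as stated.
Then $e^{(n)}$ and $f^{(n)}$ also factor through a finite jet on each vector,
so they extend to $\F(\Pi^n)$. Lemma~\ref{divisor} produces $\DD$ from the
$\psi^\epsilon$. Conversely, \eqref{psi} produces correctly normalized series
from any $\DD$. The claim about morphisms follows from the uniqueness in that
lemma. It remains to compare the relations.

(A2) and (L2) are equivalent by the residue theorem. (A3) and (L3) are
equivalent because $N_n(t)$ is a module over the symmetric regular functions,
and these realize every symmetric finite jet.

By~\eqref{phi}, (L1) for $\eta=\langle x,\cdot\rangle$ with generic $x$
gives (A1). Conversely, assume (A1); we treat $e$, the case of $f$ being the
same. Let $M$ be good with ideal $J$, and let $M'\supset M+e(\CC[G])M$ be good.
Let $Z\subset\Pi$ be a finite set containing the support of $\DD|_{M'}$ and the
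points $y\pm t_i$ for all zeros $y$ of $J$. On $M$, relation (L1) involves only
a finite jet of $\eta$ along $Z$. The set of jets for which it holds for all
$a$ is closed under multiplication. Both sides of (A1) are expansions of
rational functions of $x$, so this set contains $\langle x,\cdot\rangle$ for
every $x\notin Z$.

Now take $N$ points $x_j$ on each component of $G$. On a given component,
$\prod_j\langle x_j,\cdot\rangle$ is a nonzero constant, independent of the
positions of the points, times the monic polynomial whose roots are the $x_j$
on that component. For large $N$, Hermite interpolation lets us prescribe any
invertible jet along $Z$, and also a nonzero value at $0$ if $G=\CC^*$. The
roots then lie in $G\setminus Z$. Hence (L1) holds for all $\eta$.
\end{proof}

On each vector, (L1) is a Laurent polynomial identity in the Taylor
coefficients of $\eta$. So it remains true for $\eta$ with coefficients in a
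commutative $\CC$-algebra. For constant $\eta$ it shows that $e$ and $f$
preserve the shift.


\section{Twisting of currents}

Here we compare two sets of data $(G,t,\Pi)$ and $(G',t',\Pi')$. Objects
attached to the second set carry a prime.

\subsection{Comparison of the relations}\label{comparison}
In this subsection we allow $t_i=0$. Let $\iota\colon\Pi\to\Pi'$ be an
\emph{equivariant} bijection, meaning that
\[
 \iota(x+t_i)=\iota(x)+t_i'\qquad(x\in\Pi,\ i=1,2,3).
\]
We identify $\F(\Pi^n)$ with $\F(\Pi'^n)$ using $\iota$ and the coordinates
$\ve$. This identification respects $\partial$, $dx$ and $\nabla$. Since
$\iota$ is injective,
\[
 \rho(x,y):=\langle x,y\rangle'/\langle x,y\rangle
\]
is a symmetric invertible element of $\F(\Pi^2)$. Put
$r(x,y)=\zeta'(x,y)/\zeta(x,y)=\prod_i\rho(x,y+t_i)$. By~\eqref{phi},
\begin{equation}\label{r}
 \nabla_y\,\rho(x,y)=r(y,x)/r(x,y).
\end{equation}

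Fix an $\Sn_n$-orbit $\xi\subset\Pi^n$, and let $\wh S$ be the completion of
$S_n$ at the image of $(t,\xi)$. Then $\wh R=R_n\otimes_{S_n}\wh S$ is the
product of the completed local rings of $T\times G^n$ at the points $(t,x)$,
$x\in\xi$, and $\wh S=\wh R^{\Sn_n}$. Using the coordinates $\ve$ near $t_i$
and $t_i'$ as well, we identify $\wh R'$ with $\wh R$. The formula
$r(x_a,x_b)=\prod_i\rho(x_a,x_b+t_i)$ then defines a unit $r_{ab}\in\wh R$.

\begin{lem}\label{relations}
For $n=2,3$ we have $N'_n\wh S=\prod_{a<b}r_{ab}\cdot N_n\wh S$. Consequently
$\wh N_n'=\prod_{a<b}r(x_a,x_b)\cdot\wh N_n$.
\end{lem}

\begin{proof}
The case $n=2$ is clear. Let $n=3$. Since $\wh S$ is flat over the Noetherian
ring $S_3$, we have
\[
 Q\wh S=\zeta_{12}\wh R^{(12)}+\zeta_{23}\wh R^{(23)},\quad
 \ww\wh S=\wh S\cap\bigcap_{i\neq j} I_{ij}\wh R,\quad
 N_3\wh S=\{F\in\wh R\mid\ww\wh S\cdot F\subset Q\wh S\}.
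\]
The generators of $I_{ij}$ and $I'_{ij}$ differ by units, so
$\ww'\wh S=\ww\wh S$. Next, $r_{13}r_{23}$ is a unit of $\wh R^{(12)}$, and
$r_{12}r_{13}$ is a unit of $\wh R^{(23)}$. Hence
$Q'\wh S=r_{12}r_{13}r_{23}\,Q\wh S$. This proves the first claim. The second
follows by evaluating the parameters at $t$.
\end{proof}

\subsection{The twisting lemma}
Let $V$ be an object of $\C_\Pi(G,t)$. We use the usual notation for currents.
Consider an ordered product of currents $e(x_a)$, $f(x_a)$ in distinct
variables and of operator-valued functions of these variables. To evaluate it
on $F\in\F(\Pi^n)$, we expand the functions in Taylor series, leave the
operator coefficients in place, and apply the currents to $F$ times the scalar
factors. For example, if $g(x)=\sum_Ig_I\ve^I$, where $\ve^I$ runs over the
monomials at all points of $\Pi$, then $g(x)e(x)$ is the map
$a\mapsto\sum_Ig_I\,e(a\ve^I)$.

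Let $g_\pm(x)$ be functions whose Taylor coefficients commute with each other
and preserve all good subspaces. Then all sums of the above kind are finite on
each vector. Assume that for some invertible $\lambda_\pm\in\F(\Pi^2)$,
\begin{gather}
 g_\pm(x)e(y)=\lambda_\pm(x,y)\,e(y)g_\pm(x),\qquad
 g_\pm(x)f(y)=\lambda_\pm(x,y)^{-1}f(y)g_\pm(x),\tag{G1}\\
 \lambda_+(x,y)\lambda_-(y,x)=1,\qquad
 \lambda_+(x,y)\lambda_-(x,y)=\nabla_y\,\rho(x,y).\tag{G2}
\end{gather}

\begin{lem}\label{twist}
Put $e'(x)=g_+(x)e(x)$ and $f'(x)=f(x)g_-(x)$. Then:

\noindent
\emph{(a)} $[e'(x),f'(y)]=g_+(x)\,[e(x),f(y)]\,g_-(y)$.

\noindent
\emph{(b)} The vanishing of $e^{(n)},f^{(n)}$ on $\wh N_n$ implies the
vanishing of $e'^{(n)},f'^{(n)}$ on $\wh N'_n$.
\end{lem}

\begin{proof}
(a) We have $e'(x)f'(y)=g_+(x)e(x)f(y)g_-(y)$. By (G1),
\[
 f'(y)e'(x)=f(y)g_+(x)\,g_-(y)e(x)
 =\lambda_+(x,y)\lambda_-(y,x)\,g_+(x)f(y)e(x)g_-(y),
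\]
and the scalar factor is $1$ by (G2).

(b) Put $\kappa_\pm(x,y)=r(x,y)/\lambda_\pm(y,x)$. By (G2) and~\eqref{r},
\[
 \frac{\kappa_\pm(x,y)}{\kappa_\pm(y,x)}
 =\frac{r(x,y)}{r(y,x)}\,\lambda_+(x,y)\lambda_-(x,y)=1,
\]
so $\kappa_\pm$ is symmetric. Moving all $g_+$ to the left and all $g_-$ to the
right gives
\begin{align*}
 \prod_{a<b}r(x_a,x_b)\cdot e'(x_1)\cdots e'(x_n)
 &=\prod_{a<b}\kappa_+(x_a,x_b)\prod_ag_+(x_a)\cdot e(x_1)\cdots e(x_n),\\
 \prod_{a<b}r(x_a,x_b)\cdot f'(x_n)\cdots f'(x_1)
 &=f(x_n)\cdots f(x_1)\cdot\prod_{a<b}\kappa_-(x_a,x_b)\prod_ag_-(x_a).
\end{align*}
On the right-hand sides, the factor next to the currents is a sum of operators
times symmetric scalar functions. Symmetric functions preserve $\wh N_n$, so
both right-hand sides vanish on $\wh N_n$. Now apply Lemma~\ref{relations}.
\end{proof}


\section{Isomorphisms of categories}

Here we prove the main result for complex parameters. All $t_i$ and $t_i'$ are
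nonzero.

\subsection{The functor $\Phi$}

\begin{thm}\label{main}
For every equivariant bijection $\iota\colon\Pi\to\Pi'$ there is an isomorphism
of categories
\[
 \Phi\colon\C_\Pi(G,t)\overset{\sim}{\longrightarrow}\C_{\Pi'}(G',t')
\]
which is the identity on underlying vector spaces and linear maps, and which
satisfies $\Phi(V)_{\iota_*D}=V_D$ for all divisors $D$. It preserves the shift
and identifies the corresponding parts of the categories $\Oo$.
\end{thm}

The proof uses a factorization of $\rho$.

\begin{lem}\label{split}
There are invertible functions $\nu\in\F(\Pi)$ and $\gamma\in\F(\Pi^2)$ such
that
\begin{equation}\label{factor}
 \rho(x,y)=\nu(x)\nu(y)\gamma(x,y)\gamma(y,x),\qquad\nabla\nu=1,\qquad
 \gamma(x+l,y+l)=\gamma(x,y)\ \ (l\in\Lambda).
\end{equation}
\end{lem}

\begin{proof}
The existence of $\iota$ implies that $t_i\mapsto t_i'$ extends to an
isomorphism $\Lambda\to\Lambda'$, $l\mapsto l'$. We have
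$\rho(x+l,y+l)=\vartheta(l)\rho(x,y)$ for the character
$\vartheta(l)=\chi'(l')/\chi(l)$. If $l$ has order $2$, then
$\chi(l)=\chi'(l')=-1$, so $\vartheta(l)=1$. Therefore
$2l\mapsto\vartheta(l)$ is a well-defined character of $2\Lambda$. As $\CC^*$
is divisible, it extends to a character $\vartheta_1$ of $\Lambda$, and
$\vartheta_1^2=\vartheta$.

Choose $\nu$, constant near each point, with
$\nu(x+l)=\vartheta_1(l)\nu(x)$. Then
$\nabla\nu=\prod_i\vartheta_1(t_i)^{-2}=1$. The function
$\rho(x,y)/(\nu(x)\nu(y))$ is symmetric and $\Lambda$-invariant. Fix a square
root of every nonzero complex number. Near each point, let $\gamma$ be the
square root of this function whose constant term is the chosen one. Then
$\gamma$ is symmetric and $\Lambda$-invariant as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\nu,\gamma$ satisfying~\eqref{factor}, and put
\[
 \gamma_+(x,y)=\nu(x)\nu(y)\gamma(x,y),\qquad
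 \gamma_-(x,y)=\gamma(y,x),\qquad
 \lambda_\pm=\nabla_y\gamma_\pm .
\]
Then $\gamma_+\gamma_-=\rho$, which gives the second equality in (G2). The
first follows from
\[
 \lambda_-(y,x)=\prod_i\frac{\gamma(x-t_i,y)}{\gamma(x+t_i,y)}
 =\prod_i\frac{\gamma(x,y+t_i)}{\gamma(x,y-t_i)}=\lambda_+(x,y)^{-1}.
\]

Let $(V,\DD,e,f)$ be as in Proposition~\ref{local}. Let $\DD'$ be the operator
divisor $\DD$ with its points relabeled by $\iota$, and define
\begin{equation}\label{Phi}
 g_\pm(x)=\gamma_\pm(x,\cdot)[\DD],\qquad
 e'(x)=g_+(x)e(x),\qquad f'(x)=f(x)g_-(x).
\end{equation}
Relation (G1) is (L1) for $\eta=\gamma_\pm(x,\cdot)$. If $e$ and $f$ factor
through a given finite jet on a good subspace, then so do $e'$ and $f'$.

We check that $(V,\DD',e',f')$ satisfies the relations of
Proposition~\ref{local} for $(G',t')$. Relation (L1) holds because $g_\pm$
commutes with every $\eta[\DD]$ and $\nabla'=\nabla$. Near each point of $\Pi$
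we have the equality of Laurent series
\[
 g_+(x)\psi(x)g_-(x)=\big(\rho(x,\cdot)\langle x,\cdot\rangle\big)[\DD]
 =\langle x,\cdot\rangle'[\DD']=\psi'(x).
\]
So (L2) follows from Lemma~\ref{twist}(a). Relation (L3) is
Lemma~\ref{twist}(b).

Set $\Phi(V)=(V,\DD',e',f')$. A linear map compatible with $\DD,e,f$ is
compatible with $\DD',e',f'$, so $\Phi$ is a functor. The same construction
applied to $\iota^{-1},\nu^{-1},\gamma^{-1}$ replaces $g_\pm$ by $g_\pm^{-1}$,
and is inverse to $\Phi$.

The shift is preserved because $D$ and $\iota_*D$ have the same total degree.
The modules $V$ and $\Phi(V)$ have the same submodules. If $V$ is
$\ZZ$-graded, then $\DD$ and $g_\pm$ have degree $0$. Hence $\Phi$ and
$\Phi^{-1}$ preserve the categories $\Oo$.
\end{proof}

In particular, $\Phi$ takes a simple highest weight module of highest weight
$D$ to one of highest weight $\iota_*D$, and it matches their $q$-characters.
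It also preserves composition multiplicities and extensions.

\subsection{Dependence on the parameters}

\begin{cor}\label{rigid}
Suppose that $at_1+bt_2=0\iff at_1'+bt_2'=0$ for all $a,b\in\ZZ$. Then
$\C(G,t)\cong\C(G',t')$, compatibly with underlying spaces, shifts and the
categories $\Oo$.

In particular, under condition~\eqref{star}, the category of all weight modules
of $\ddot Y_{h_1,h_2,h_3}(\gl_1)$ is isomorphic to the category of all type 1
weight modules of $\ddot U_{q_1,q_2,q_3}(\gl_1)$. The same holds for the
categories $\Oo$.
\end{cor}

\begin{proof}
The hypothesis identifies $\Lambda$ with $\Lambda'$. This countable group acts
freely on $G$ and on $G'$, with continuum many orbits in both cases. So there
is an equivariant bijection $G\to G'$.
\end{proof}

\begin{ex}
All affine Yangians with $h_1/h_2\notin\mathbb Q$, and all toroidal algebras
with multiplicatively independent $q_1,q_2$, have one and the same category
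$\Oo$ (of type 1). If $q_i=q^{a_i}$, where the $a_i$ are nonzero integers with
sum $0$ and $q$ is not a root of unity, then the category $\Oo$ does not depend
on $q$. It is that of $\ddot Y_{a_1,a_2,a_3}(\gl_1)$.
\end{ex}

\subsection{The exponential map}
Consider the homomorphism $\exp\colon\CC\times\mu_m\to\CC^*$,
$(u,\alpha)\mapsto\alpha e^u$. For this map the functor $\Phi$ is explicit.

\begin{cor}\label{exp}
\emph{(a)} Let $G=\CC\times\mu_m$ and $q_i=\exp t_i$, and suppose that $\exp$
is injective on $\Pi$. Then formulas~\eqref{Phi} give an isomorphism
$\C_\Pi(G,t)\cong\C_{\exp\Pi}(\CC^*,q)$, with
\[
 \nu(u,\alpha)=e^{u/2},\qquad
 \gamma\big((u,\alpha),(v,\beta)\big)
 =\frac{\Gamma(\theta)}{\Gamma\big(\theta+\frac{u-v}{2\pi\sqrt{-1}}\big)},
\]
where $\theta\in(0,1]$ is defined by $\alpha/\beta=e^{2\pi\sqrt{-1}\theta}$.

\noindent
\emph{(b)} Let $q_1q_2q_3=1$ with all $q_i\ne1$, and let $\mu_m$ be the torsion
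subgroup of the group generated by the $q_i$. Then there are $t$ and $\Pi$ as
in \emph{(a)} with $\exp\Pi=\CC^*$. Thus
$\C(\CC^*,q)\cong\C_\Pi(\CC\times\mu_m,t)$.
\end{cor}

\begin{proof}
(a) Put $s=(u-v)/(2\pi\sqrt{-1})$. The function $e^{-(u+v)/2}\rho$ equals
$\sin(\pi s)/(\pi s)$ if $\alpha=\beta$, and
$\sin(\pi(\theta+s))/\sin(\pi\theta)$ otherwise. So~\eqref{factor} follows from
Euler's reflection formula. The entire function $\gamma$ vanishes only at pairs
$x\ne y$ with $\exp x=\exp y$. Hence it is invertible in $\F(\Pi^2)$.

(b) The group $\Lambda'$ generated by the $q_i$ is the product of $\mu_m$ and a
free abelian group. Choosing logarithms of a basis of the latter, we get a
homomorphism $\Lambda'\to\CC\times\mu_m$ that is a section of $\exp$. Let $t_i$
be the image of $q_i$. Form $\Pi$ by lifting each coset of $\Lambda'$ in
$\CC^*$ to one coset of $\Lambda$.
\end{proof}

\begin{rem}
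(a) Injectivity on $\Pi$ corresponds to the choice of a branch of the logarithm
in~\cite{GTL2}, and it cannot be dropped. If $y\ne y'$ in $\CC$ and
$e^y=e^{y'}$, then the simple module of highest weight $[y']-[y]$ has dimension
greater than $1$. The image of this divisor is $0$, the highest weight of the
trivial module.

\noindent
(b) Torsion can occur even when no $q_i$ is a root of unity. For the
$(k,r)$-resonance of~\cite[Section 4.5]{T} one has $m=\gcd(k+1,r-1)$.
\end{rem}


\section{Isomorphism of completions}

Here the parameters are formal. We put $\KK=\CC[[h_2,h_3]]$, $h_1=-h_2-h_3$,
$q_i=e^{h_i}$ and $c=h_3/(q_3-1)\in\KK^\times$. We embed $\CC[z^{\pm1}]$ in
$\KK[[x]]$ by $z=e^x$. We shall use the operator
\[
 L=\frac{(1-e^{h_1\partial})(1-e^{h_2\partial})(1-e^{h_3\partial})}{h_3\partial}
  =\frac1{h_3\partial}\sum_{i=1}^3(e^{-h_i\partial}-e^{h_i\partial})
\]
on $\KK[[x]]$. It preserves the total degree in $h_2,h_3,x$.

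\subsection{The formal algebras}
We recall the algebras of~\cite[Sections 5.4, 5.5]{T}.

The Yangian $Y$ is the $\CC[h_2,h_3]$-algebra with generators $e_j=e(x^j)$,
$f_j=f(x^j)$, $\psi_j$ ($j\ge0$) and the following relations. The $\psi_j$
commute, $[e_i,f_j]=\psi_{i+j}$, and $e,f$ satisfy the quadratic and Serre
relations. Finally, one imposes (A1) for
$\psi(u)=1-h_3\sum_j\psi_ju^{-j-1}$, after clearing denominators and dividing
by $h_3$. We grade $Y$ by $\deg h_i=1$ and
$\deg e_j=\deg f_j=\deg\psi_j=j$. Let $\wh Y$ be its completion with respect
to this grading, and let $\wh B$ be the same completion of the polynomial ring
$B=\CC[h_2,h_3,\psi_0,\psi_1,\dots]$.

Define $k_j=k(x^j)$ by $\log\psi(u)=-h_3\sum_jk_ju^{-j-1}$. These elements have
degree $j$ and freely generate $B$ over $\CC[h_2,h_3]$. The last group of
relations is equivalent to
\begin{equation}\label{cartan}
 [k(a),e(b)]=e(b\,La),\qquad[k(a),f(b)]=-f(b\,La).
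\end{equation}
Indeed, each of the two systems is equivalent, by recursion on $i$, to formulas
$\psi_ie(b)=\sum_je(x^jb)b_{ij}$ with universal $b_{ij}\in B$, and likewise for
$f$. Since $B$ is a domain, the $b_{ij}$ may be compared after inverting $h_3$.
They then agree because $\log\varphi(u,y)=-h_3L_y(u-y)^{-1}$.

The toroidal algebra $U$ is the $\KK$-algebra topologically generated by
$E_n=E(z^n)$, $F_n=F(z^n)$, $K_n=K(z^n)$ ($n\in\ZZ$), with the following
relations. The $K_n$ commute, the triple $(K,E,F)$ satisfies~\eqref{cartan},
and $E,F$ satisfy the quadratic and Serre relations. Finally,
$[E_i,F_j]=\Psi_{i+j}$, where
\[
 \sum_n\Psi_nz^{-n}=\frac{\Psi^+(z)-\Psi^-(z)}{1-q_3},\qquad
 \Psi^\pm(z)=\exp\Big(\mp h_3\Big(\frac{K_0}2+\sum_{n>0}K_{\pm n}z^{\mp n}\Big)\Big).
\]
The generators of~\cite{T} are $H_0=K_0$ and $H_n=cK_n$ for $n\ne0$.

\subsection{The isomorphism $\wh\Upsilon$}
Put
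\[
 \ell(v)=\log\frac{v}{e^{v/2}-e^{-v/2}},\qquad
 g(x)=c^{1/2}\exp\Big(\frac{h_3}2\,k\big(\ell'(x-\cdot)\big)\Big)\in\wh B[[x]]^\times,
\]
where $\ell'$ is the derivative of $\ell$. In this notation, the homomorphism
$\Upsilon\colon U\to\wh Y$ of~\cite[Theorem 6.2]{T} is
\begin{equation}\label{Ups}
 K(x)\mapsto k(x),\qquad E(x)\mapsto g(x)e(x),\qquad F(x)\mapsto g(x)f(x).
\end{equation}

Give $h_i$ weight $1$. Give $E(a),F(a),K(a)$ weight $n$ when
$a\in(z-1)^n\CC[z^{\pm1}]$. Let $U_n\subset U$ be the ideal generated by the
products of total weight at least $n$, and put $\wh U=\varprojlim U/U_n$.

\begin{thm}\label{formal}
Formulas~\eqref{Ups} define an isomorphism of filtered algebras
$\wh\Upsilon\colon\wh U\to\wh Y$. Its associated graded map is an isomorphism
$\gr U\to Y$, which sends the classes of $E((z-1)^j)$, $F((z-1)^j)$,
$K((z-1)^j)$ to $e_j$, $f_j$, $k_j$.
\end{thm}

\begin{rem}\label{adic}
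The choice of filtration matters. Unlike in~\cite{GTL1}, it cannot be replaced
by the filtration by powers of its first term. Indeed, for $n\geq1$ there is a
homomorphism $\wh Y\to\CC[\delta]/(\delta^2)$ that sends $e_n$ to $\delta$ and
kills the $h_i$ and all other generators. So $(\wh Y_{\ge1})^2$ contains no
$\wh Y_{\ge n}$. The filtration $U_n$ is not considered in~\cite{T}, and
Theorem~\ref{formal} shows that the negative statement
of~\cite[Remark 6.2]{T} does not apply to it.
\end{rem}

\subsection{Proof of Theorem~\ref{formal}}
We do not assume that $\Upsilon$ is a homomorphism. Let
$\Theta\colon\wh B[[x]]\to\wh B$ be the continuous $\wh B$-linear map with
$\Theta(x^j)=\psi_j$. The following identity is of the kind used
in~\cite{GTL1}.

\begin{lem}\label{residue}
The substitution $K_n\mapsto k(e^{nx})$ sends $\Psi_n$ to
$\Theta(e^{nx}g(x)^2)$.
\end{lem}

\begin{proof}
Multiply both sides by $1-q_3=-h_3/c$. We must show that the coefficient of
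$z^{-n}$ in $\Psi^+-\Psi^-$ equals the coefficient of $u^{-1}$ in
$e^{nu}c^{-1}g(u)^2\psi(u)$. Both are series with complex coefficients in the
elements $p_j=jh_3k_{j-1}$ ($j\geq1$), where $\deg p_j=j$. Power sums are
algebraically independent, so it suffices to compare them after the
substitutions $p_j=y_1^j+\dots+y_N^j$, for all $N$.

Under such a substitution, $h_3k(\partial a)=\sum_i(a(y_i)-a(0))$. Therefore
\[
 \psi(u)=\prod_i\frac{u-y_i}{u},\qquad
 c^{-1}g(u)^2=\prod_ie^{\ell(u)-\ell(u-y_i)},
\]
and $\Psi^\pm$ are the expansions at $\infty$ and $0$ of
$P(z)=\prod_ie^{-y_i/2}\frac{z-e^{y_i}}{z-1}$. We get
$c^{-1}g(u)^2\psi(u)=P(e^u)$. So the two coefficients are
$\Res_{z=1}z^nP(z)\frac{dz}z$ and $\Res_{u=0}e^{nu}P(e^u)\,du$, which are
equal.
\end{proof}

Consider complete filtered $\KK$-algebras $A=A_0\supset A_1\supset\cdots$, by
which we mean that $A_iA_j\subset A_{i+j}$, $h_2,h_3\in A_1$ and
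$A=\varprojlim A/A_n$. Both $\wh U$ and $\wh Y$ are of this kind. A
\emph{current} in $A$ is a $\KK$-linear map $\KK[[x]]\to A$ sending
$x^n\KK[[x]]$ into $A_n$ for all $n$. Note that
\[
 \KK[x]/(x^n)=\KK[[x]]/(x^n)=\KK[z^{\pm1}]/((z-1)^n).
\]
So a current is the same as a sequence of elements of $A_0,A_1,\dots$, the
images of $1,x,\dots$. It is also the same as a $\CC$-linear map
$\CC[z^{\pm1}]\to A$ sending $(z-1)^n\CC[z^{\pm1}]$ into $A_n$. A current $k$
with commuting values defines a filtered homomorphism $\wh B\to A$, through
which $g$ and $\Theta$ make sense in $A$.

Apply Section~\ref{comparison} to $G=\CC$ and $G'=\CC^*$, where all $t_i,t_i'$
are the neutral elements and $\Pi,\Pi'$ consist of the neutral elements. Then
$\wh R=\KK[[x_1,\dots,x_n]]$ and
\[
 \rho(x,y)=\frac{e^x-e^y}{x-y}=e^{(x+y)/2}e^{-\ell(x-y)}.
\]
By Proposition~\ref{cubic} and continuity, the quadratic and Serre relations of
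$Y$ say that $e^{(n)},f^{(n)}$ vanish on $N_n\wh S$ for $n=2,3$. Those of $U$
say the same with $N_n'\wh S$.

Call a triple of currents $(k,e,f)$ \emph{admissible} if the values of $k$
commute and~\eqref{cartan} holds for all $a,b\in\KK[[x]]$. Both $\KK[x]$ and
$\KK[z^{\pm1}]$ are dense in $\KK[[x]]$. Together with Lemma~\ref{residue},
this gives the following descriptions.

\noindent
$\circ$ Filtered homomorphisms $\wh Y\to A$ correspond to admissible triples
such that $[e(a),f(b)]=\Theta(ab)$ and $e^{(n)},f^{(n)}$ vanish on $N_n\wh S$.

\noindent
$\circ$ Filtered homomorphisms $\wh U\to A$ correspond to admissible triples
such that $[e(a),f(b)]=\Theta(ab\,g^2)$ and $e^{(n)},f^{(n)}$ vanish on
$N'_n\wh S$.

For an admissible triple, exponentiating~\eqref{cartan} gives (G1) with
$g_+=g_-=g$ and
\[
 \lambda_+(x,y)=\lambda_-(x,y)=\lambda(x,y)
 :=\exp\Big(\frac{h_3}2L_y\,\ell'(x-y)\Big)=\nabla_y\,e^{-\ell(x-y)/2}.
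\]
Since $\ell$ is even and $\nabla e^{y/2}=1$, (G2) holds. Also
$\lambda(x,x)=1$, so $g(x)f(x)=f(x)g(x)$.

The proof of Lemma~\ref{twist} uses only (G1), (G2), \eqref{r} and
Lemma~\ref{relations}, and all its sums are finite modulo each $A_n$. It
therefore applies here, with $N_n\wh S$ and $N_n'\wh S$ in place of $\wh N_n$
and $\wh N_n'$. As $g$ commutes with $k$, twisting preserves admissibility.
Hence
\[
 (k,e,f)\longmapsto\big(k,\ g(x)e(x),\ f(x)g(x)\big)
\]
maps triples of the first kind to triples of the second kind. The same
argument, with $g^{-1}$ in place of $g$ and with $G,G'$ exchanged, gives the
inverse map.

This bijection is natural in $A$. By Yoneda's lemma it comes from an
isomorphism of filtered algebras $\wh U\to\wh Y$. Taking $A=\wh Y$ shows that
this isomorphism is given by~\eqref{Ups}. Finally, $\gr\wh U=\gr U$,
$\gr\wh Y=Y$, $g\equiv1$ modulo $h_3$, and $(z-1)^j=x^j+O(x^{j+1})$. This gives
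the statement about associated graded algebras.\qed


\appendix

\section{Proof of Proposition~\ref{cubic}}\label{app}

Write $R=R_3$ and $S=S_3$; the ring $R$ is a regular domain. Let
\[
 (a_1,a_2,a_3)=(u_1-u_2,\ u_2-u_3,\ u_3-u_1)\quad\text{or}\quad
 (z_1/z_2,\ z_2/z_3,\ z_3/z_1).
\]
Let $\mathsf e_k$ and $\sigma_k$ be the elementary symmetric polynomials of the
$a_i$ and of the $t_i$, viewed as complex numbers. Thus
$\mathsf e_1=\sigma_1=0$ for $G=\CC$, and $\mathsf e_3=\sigma_3=1$ for
$G=\CC^*$. For $G=\CC^*$ we replace $\zeta_{ij}$ by $\zeta_{ij}/(z_iz_j)$ and
$\sr$ by $z_1z_2z_3\,\sr=(z_1+z_3)(z_2^2-z_1z_3)$. This changes neither $Q$ nor
$S\,\sr$. Define
\[
\begin{array}{c|c|c|c|c|c}
 G&W&X&\bar X&\tau_{ij}&\eta_{ij}\\ \hline
 \CC&\sigma_2-\mathsf e_2&\mathsf e_3-\sigma_3&-\mathsf e_3-\sigma_3&1&u_i-u_j\\
 \CC^*&\sigma_1+\sigma_2-\mathsf e_1-\mathsf e_2&\mathsf e_1-\sigma_1&
   \mathsf e_2-\sigma_1&z_i+z_j&z_j
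\end{array}
\]
Then $W\in S$, and every transposition exchanges $X$ and $\bar X$. Subtracting
$\prod_i(a_1-a_i)=0$ from $\prod_i(a_1-t_i)$ gives the first of the following
formulas. The other two follow by permuting the variables.
\begin{equation}\label{zeta}
 \zeta_{12}=X\tau_{12}+W\eta_{12},\qquad
 \zeta_{23}=X\tau_{23}+W\eta_{23},\qquad
 \zeta_{13}=\bar X\tau_{13}+W\eta_{13}.
\end{equation}
Put $b_1=\tau_{13}\tau_{23}\in R^{(12)}$ and
$b_2=\tau_{12}\tau_{13}\in R^{(23)}$. Then
\begin{equation}\label{Ws}
 \zeta_{12}b_1-\zeta_{23}b_2
 =W\tau_{13}(\tau_{23}\eta_{12}-\tau_{12}\eta_{23})=W\,\sr .
\end{equation}

\medskip\noindent
$\bullet$ \emph{Step 1: $\ww=WS+X\bar XS$.}

The equations $W=X=0$ say that $(a_1,a_2,a_3)$ is a permutation of
$(t_1,t_2,t_3)$. Their zero set is the union of the six codimension $2$
subvarieties defined by the prime ideals $I_{ij}$. So $W,X$ is a regular
sequence, and $R/(W,X)$ is Cohen--Macaulay. It is smooth where the $t_i$ are
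distinct, because the map from roots to coefficients is \'etale there. Being
generically reduced, it is reduced. Thus $(W,X)=\bigcap I_{ij}$, and in
particular $W,X\bar X\in\ww$.

On each of the six components, $\bar X$ restricts to the nonzero function
$-2\sigma_3$, respectively $\sigma_2-\sigma_1$. So $\bar X$ is not a zero
divisor modulo $(W,X)$. Let $P\in\ww$. Applying a transposition, we get
$P\in(W,\bar X)$, say $P\equiv\bar XP_1$ modulo $W$. Then $\bar XP_1\in(W,X)$,
so $P_1\in(W,X)$ and $P\in WR+X\bar XR$. Averaging over $\Sn_3$ gives
$P\in WS+X\bar XS$.

\medskip\noindent
$\bullet$ \emph{Step 2: $Q+S\,\sr\subset N_3$.}

Clearly $Q\subset N_3$, and $W\sr\in Q$ by~\eqref{Ws}. By~\eqref{zeta},
\[
 \zeta_{13}\zeta_{23}=X\bar Xb_1+Wc_1,\qquad
 \zeta_{12}\zeta_{13}=X\bar Xb_2+Wc_2
\]
for some $c_1,c_2\in R$. As $R$ is a domain, $c_1\in R^{(12)}$ and
$c_2\in R^{(23)}$. Multiply these equalities by $\zeta_{12}$ and $\zeta_{23}$
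respectively, subtract, use~\eqref{Ws}, and cancel $W$. The result is
$X\bar X\,\sr=\zeta_{23}c_2-\zeta_{12}c_1\in Q$. By Step 1, $\sr\in N_3$.

\medskip\noindent
$\bullet$ \emph{Step 3: $N_3\subset Q+S\,\sr$.}

Let $F\in N_3$. Since $W\in\ww$, we can write
$WF=\zeta_{12}F_1-\zeta_{23}F_2$ with $F_1\in R^{(12)}$ and $F_2\in R^{(23)}$.
The element $X$ is not a zero divisor in $R/(W)$, so~\eqref{zeta} gives
$\tau_{12}F_1=\tau_{23}F_2$ in $R/(W)$. This element is fixed by $(12)$ and
$(23)$. Hence it is symmetric, and divisible by each of
$\tau_{12},\tau_{13},\tau_{23}$.

For $G=\CC^*$, the function $W$ is not identically zero on any fiber
$T\times\{(z_1,z_2,z_3)\}$. So each $\tau_{ij}$ cuts out codimension $1$ in the
Cohen--Macaulay ring $R/(W)$, and any two of them cut out codimension $2$. They
therefore form regular sequences in pairs. For $G=\CC$ they are equal to $1$.
In both cases our element equals $P\tau_{12}\tau_{13}\tau_{23}$ in $R/(W)$ for
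some $P$, and by averaging we may take $P\in S$.

It follows that $F_i=Pb_i+W\tilde F_i$ with $\tilde F_1\in R^{(12)}$ and
$\tilde F_2\in R^{(23)}$. Substituting, using~\eqref{Ws} and cancelling $W$, we
obtain
\[
 F=P\,\sr+\zeta_{12}\tilde F_1-\zeta_{23}\tilde F_2\in S\,\sr+Q.
\]
This proves Proposition~\ref{cubic}.\qed


\begin{thebibliography}{KWWY}

\bibitem[BT]{BT}
M.~Bershtein, A.~Tsymbaliuk,
\emph{Homomorphisms between different quantum toroidal and affine Yangian algebras},
J. Pure Appl. Algebra \textbf{223} (2019), 867--899; arXiv:1512.09109.

\bibitem[GTL1]{GTL1}
S.~Gautam, V.~Toledano Laredo,
\emph{Yangians and quantum loop algebras},
Selecta Math. \textbf{19} (2013), 271--336; arXiv:1012.3687.

\bibitem[GTL2]{GTL2}
S.~Gautam, V.~Toledano Laredo,
\emph{Yangians, quantum loop algebras and abelian difference equations},
J. Amer. Math. Soc. \textbf{29} (2016), 775--824; arXiv:1310.7318.

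\bibitem[GM]{GM}
N.~Guay, X.~Ma,
\emph{From quantum loop algebras to Yangians},
J. Lond. Math. Soc. \textbf{86} (2012), 683--700.

\bibitem[KWWY]{KWWY}
J.~Kamnitzer, B.~Webster, A.~Weekes, O.~Yacobi,
\emph{Lie algebra actions on module categories for truncated shifted Yangians},
arXiv:2203.12429.

\bibitem[LY]{LY}
W.~Li, M.~Yamazaki,
\emph{Quiver Yangian from crystal melting},
arXiv:2003.08909.

\bibitem[N]{N}
A.~Negu\c t,
\emph{Reduced quiver quantum toroidal algebras},
arXiv:2301.00703.

\bibitem[NW]{NW}
A.~Negu\c t, K.~Wang,
\emph{Folding shuffle algebras and twisted $q$-characters},
arXiv:2606.02471.

\bibitem[T]{T}
A.~Tsymbaliuk,
\emph{The affine Yangian of $\gl_1$ revisited},
Adv. Math. \textbf{304} (2017), 583--645; arXiv:1404.5240.

\bibitem[W]{W}
B.~Webster,
\emph{Representation theory of the cyclotomic Cherednik algebra via the
Dunkl--Opdam subalgebra},
arXiv:1609.05494.

\end{thebibliography}

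\end{document}
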